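\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\mathbf r}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}

\title[Classification of radial fractional minimal surfaces]{Classification of rotationally symmetric\\ fractional minimal surfaces}
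\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the rotation invariant stationary sets of the fractional $s$-perimeter in $\R^n$, for all $n\ge2$ and $s\in(0,1)$ and with no regularity assumption. Up to dilation and complementation there is only one nontrivial such set, the union of concentric shells found by Gambicchia, Novaga and Talluri. Its radii satisfy $\rho_k^{(n-s)/(1-s)}=a_*k+b_*+o(1)$. We also prove that finite radial equilibria are unique, and we find the exact decay rate of their innermost radius. The main tool is that the fractional perimeter of a union of concentric shells is a concave function of the $(n-s)$-th powers of the radii.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal minimal surfaces, whose study began with Caffarelli, Roquejoffre and Savin \cite{CRS}, are the critical points of the fractional perimeter. Several classical rigidity results extend to them. For instance, balls are the only bounded smooth sets of constant fractional mean curvature \cite{CFSW,CFMN}. Some classical examples extend as well: D\'avila, del Pino and Wei \cite{DPW} constructed fractional catenoids and Lawson cones, and helicoids were treated in \cite{CDD}. However, distinct sheets of a nonlocal minimal surface interact (see \cite{DPW,CDSV}), and this produces objects with no local counterpart. Cesaroni and Novaga \cite{CN} found self-shrinkers of the fractional mean curvature flow bounded by any number of concentric spheres, and asked whether they are unique. Non-radial self-shrinkers have since been constructed in \cite{CN2}.

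The work closest to ours is that of Gambicchia, Novaga and Talluri \cite{GNT}. They maximize the fractional perimeter among radial subsets of the unit ball with $M$ boundary spheres, and show that the innermost radius is $O(M^{-\sigma})$ for some $\sigma>0$. After rescaling, they obtain along a subsequence an $s$-minimal surface made of infinitely many concentric spheres. They leave open the uniqueness and classification of the finite configurations, and their argument does not determine whether the limit is unique or how its radii are distributed. Here we answer these questions and show that there are no other radial examples.

\subsection{Notation and main results}
Let $n\ge2$ and $s\in(0,1)$, and put
\[
\alpha:=n-s,\qquad \beta:=\frac{1-s}{n-s}.
\]
We write $P_s(E)$ for the fractional perimeter, $P_s(E,\Omega)$ for its localization (see Section~\ref{sec:prelim}), and
\[
H_s(x,E):=\operatorname{p.v.}\int_{\R^n}\frac{\one_{E^c}(y)-\one_E(y)}{|x-y|^{n+s}}\dd y .
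\]
A set is \emph{radial} if it is invariant under all rotations about the origin. A measurable set $E$ is \emph{stationary in $\R^n\setminus\{0\}$} if, for every annulus $\Omega=\{r<|x|<R\}$ with $0<r<R<\infty$, we have $P_s(E,\Omega)<\infty$ and
\[
\frac{d}{d\eps}\Big|_{\eps=0}P_s(\varphi_\eps(E),\Omega)=0
\]
for the flow $\varphi_\eps$ of every field in $C_c^\infty(\Omega;\R^n)$. When $\partial E$ is of class $C^2$ away from the origin, this means that $H_s(\cdot,E)=0$ on $\partial E\setminus\{0\}$.

Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
There is exactly one sequence $1=\rho_1<\rho_2<\cdots$ with $\rho_k\to\infty$ such that
\[
E_\infty:=\bigcup_{k\ge1}\bigl(B_{\rho_{2k}}\setminus B_{\rho_{2k-1}}\bigr)
\]
satisfies $H_s(\cdot,E_\infty)=0$ on $\partial E_\infty$. Every measurable radial set that is stationary in $\R^n\setminus\{0\}$ agrees, up to a null set, with $\emptyset$, $\R^n$, $\lambda E_\infty$ or $\R^n\setminus\lambda E_\infty$ for some $\lambda>0$.
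\end{theorem}

\begin{theorem}\label{thm:asym}
There are $a_*>0$ and $b_*\in\R$, depending only on $n$ and $s$, such that as $k\to\infty$
\[
\rho_k^{1/\beta}=a_*k+b_*+o(1),\qquad
\rho_{k+1}^{1/\beta}-\rho_k^{1/\beta}=a_*+o(1/k).
\]
\end{theorem}

The existence of the sequence is \cite[Theorem 1.1]{GNT}, and we obtain a shorter proof of it along the way. Theorem~\ref{thm:asym} shows that the gaps between the spheres tend to zero, and that the area of $\partial E_\infty\cap B_R$ is asymptotic to a multiple of $R^{n-1+1/\beta}$. We do not have closed formulas for $a_*$ and $b_*$.

For $\br=(r_1,\dots,r_M)$ with $0<r_1<\dots<r_M$, let $E(\br)$ be the bounded radial set with boundary $\bigcup_i\partial B_{r_i}$. As in \cite{GNT}, but allowing odd $M$, we call $\br$ a \emph{finite radial equilibrium} if $H_s(\cdot,E(\br))=0$ on $\partial B_{r_i}$ for all $i<M$.

\begin{theorem}\label{thm:finite}
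For every $M\ge2$ there is exactly one finite radial equilibrium $\br^{(M)}$ with $r_M^{(M)}=1$. As $M\to\infty$,
\[
\max_{1\le k\le M}\Big|\,r_k^{(M)}\frac{\rho_M}{\rho_k}-1\Big|\longrightarrow0 .
\]
In particular $r_1^{(M)}\sim(a_*M)^{-\beta}$.
\end{theorem}

Thus the optimal exponent in \cite[Theorem 1.3]{GNT} is $(1-s)/(n-s)$. All three theorems rest on an inequality of Brunn--Minkowski type.

\begin{theorem}\label{thm:concave}
In the variables $v_i=r_i^{n-s}$, the function $P_s(E(\br))$ is homogeneous of degree one and concave on the cone $\{0<v_1<\dots<v_M\}$. The kernel of its Hessian at $v$ is $\R v$.
\end{theorem}

Brunn--Minkowski inequalities for fractional perimeters have recently been proved in the framework of convex geometry \cite{LLS}. Our sets are far from convex, and the Hessian is a sum of terms of alternating sign. We control it through a hypermetric inequality from the theory of cuts \cite{Kelly,DL}. Concavity also answers the question in \cite[Remark 2.4]{CN} for $n\ge2$.

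\begin{corollary}\label{cor:shrink}
For every $M\ge1$ there is, up to dilations, exactly one set $E(\br)$ with $M$ boundary spheres that is a self-shrinker, that is, satisfies $x\cdot\nu=cH_s(x,E(\br))$ on its boundary for some $c>0$.
\end{corollary}

Constants $c,C>0$ depend on $n$ and $s$, and $X\asymp Y$ means $cY\le X\le CY$. For a sequence $\xi$ we write $\Delta\xi_a=\xi_{a+1}-\xi_a$.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} sets up the equilibrium equations. In Section~\ref{sec:concave} we prove Theorem~\ref{thm:concave}, and deduce the uniqueness of finite equilibria and sharp bounds on the gaps. Section~\ref{sec:compare} contains a comparison estimate and an explicit approximate solution. In Section~\ref{sec:limit} we show that the infinite equilibrium is unique and prove Theorems~\ref{thm:asym} and~\ref{thm:finite}. In Section~\ref{sec:regular} we prove that radial stationary sets are regular, which completes the proof of Theorem~\ref{thm:main}.

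\section{Setting and preliminary results}\label{sec:prelim}

Let $L(A,B):=\int_A\int_B|x-y|^{-n-s}\dd x\dd y$. Then $P_s(E):=L(E,E^c)$ and
\[
P_s(E,\Omega):=L(E\cap\Omega,E^c)+L(E\setminus\Omega,E^c\cap\Omega).
\]
We call $E$ and $E^c$ the two \emph{phases}. If $A$ lies in one phase and $D$ is the other, then
\begin{equation}\label{eq:toggle}
P_s(E\triangle A)-P_s(E)=P_s(A)-2L(A,D)\ge-P_s(A).
\end{equation}
We will often use that $0\le c_1-c_2+c_3-\cdots\le c_1$ for a nonincreasing nonnegative sequence that is finite or tends to zero. The next lemma is a scale invariant form of the estimates in \cite[Section 3]{GNT}.

\begin{lemma}\label{lem:shell}
Let $0\le r<R$ and $\mathfrak e:=R^{n-1}(R-r)^{1-s}$. Then $P_s(B_R\setminus B_r)\asymp\mathfrak e$. If $B_R\setminus B_r$ lies in one phase of a set $E$ with $P_s(E)<\infty$, there is a shell $A\Subset\{r<|x|<R\}$ centered at the origin such that $P_s(E\triangle A)\ge P_s(E)+c\,\mathfrak e$.
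\end{lemma}

\begin{proof}
Put $d=R-r$ and $S=B_R\setminus B_r$, so that $|S|\asymp R^{n-1}d$. For $x\in S$,
\[
c\,d^{-s}\le\int_{S^c}|x-y|^{-n-s}\dd y\le C\operatorname{dist}(x,S^c)^{-s},
\]
where the lower bound holds because $|B_{2d}(x)\setminus B_R|\ge cd^n$. Integrating over $S$ gives the first claim. Next let $A$ be the shell of inner radius $(r+R)/2$ and width $\eps d$, with $\eps\le1/4$. Then $P_s(A)\ge c\eps^{1-s}\mathfrak e$ and $L(A,D)\le C|A|d^{-s}\le C\eps\mathfrak e$. Choose $\eps$ small and use \eqref{eq:toggle}.
\end{proof}

\subsection{Radial kernels and equilibrium equations}
For $r\ne R$ define the symmetric kernel
\[
W(r,R):=rR\int_{\partial B_r}\int_{\partial B_R}|x-y|^{-n-s}\dd\mathcal H^{n-1}(y)\dd\mathcal H^{n-1}(x).
\]
Set $\mu_m:=n+2m$ and $\nu_m:=s+2m$, so that $\mu_m-\nu_m=\alpha$. The hypergeometric expansion of the spherical integral (see \cite[Lemma 4.1]{GNT}) gives, for $r<R$,
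\begin{equation}\label{eq:W}
W(r,R)=\sum_{m\ge0}A_mr^{\mu_m}R^{-\nu_m},\qquad
A_m:=|\Sph|^2\,\frac{(\frac{n+s}2)_m(1+\frac s2)_m}{(\frac n2)_m\,m!},
\end{equation}
where $(z)_m$ is the Pochhammer symbol. By Stirling's formula $A_m/m^s$ has a positive limit. Moreover $A_{m+1}/A_m=(1+\frac s{n+2m})(1+\frac s{2+2m})$. Hence, with $A_{-1}:=0$,
\begin{equation}\label{eq:Wsize}
A_m-A_{m-1}\asymp(m+1)^{s-1},\qquad W(r,R)\asymp r^nR^{-s}(1-r/R)^{-1-s}.
\end{equation}
Integrating \eqref{eq:W} we find, for $0\le r\le R$ and $R>0$,
\[
\ell(r,R):=L(B_r,B_R^c)=\sum_{m\ge0}\frac{A_m}{\mu_m\nu_m}r^{\mu_m}R^{-\nu_m}.
\]
Since $\one_{E(\br)}=\sum_i(-1)^{M-i}\one_{B_{r_i}}$ almost everywhere and $P_s(E)$ is a quadratic form in $\one_E$,
\begin{equation}\label{eq:P}
P(\br):=P_s(E(\br))=\ell(1,1)\sum_ir_i^\alpha+2\sum_{i<j}(-1)^{j-i}\ell(r_i,r_j).
\end{equation}
Put $\kappa:=\alpha\,\ell(1,1)=\sum_mA_m(\nu_m^{-1}-\mu_m^{-1})>0$ and
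\[
g(z):=\sum_{m\ge0}\frac{A_m}{\nu_m}z^{-\nu_m}\quad(z>1),\qquad
g(z):=-\sum_{m\ge0}\frac{A_m}{\mu_m}z^{\mu_m}\quad(0<z<1).
\]
Then $zg'(z)=-W(1,z)$ for $z\ne1$, $g(0^+)=0$, and $0<g(z)\le C(z-1)^{-s}$ for $z>1$. Differentiating \eqref{eq:P}, we see that $r_i\partial_{r_i}P$ equals
\begin{equation}\label{eq:F}
F_i(\br):=r_i^\alpha\Big(\kappa+2\sum_{j\ne i}(-1)^{j-i}g(r_j/r_i)\Big).
\end{equation}
By the first variation formula (\cite[Theorem 6.1]{F2M3}, \cite[Lemma 3.3]{GNT}),
\begin{equation}\label{eq:FH}
F_i(\br)=(-1)^{M-i}|\Sph|\,r_i^n\,H_s(r_ie_1,E(\br)).
\end{equation}

\begin{definition}
A \emph{configuration} is a strictly increasing family $\br=(r_i)_{i\in I}$ of positive numbers, indexed by an interval $I\subset\Z$, with no accumulation point in $(0,\infty)$. If $I$ is bounded below we take $\min I=1$. We define $F_i(\br)$ by \eqref{eq:F}, and the logarithmic gaps by $p_i:=\log(r_{i+1}/r_i)$. We call $\br$ an \emph{equilibrium} if $F_i(\br)=0$ for every $i\in I$ other than the largest element of $I$, if there is one.
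\end{definition}

The two one-sided sums in \eqref{eq:F} converge by Leibniz's test, and $F_i(\br|_J)\to F_i(\br)$ as finite intervals $J$ exhaust $I$. Passing to the limit in \eqref{eq:FH}, we see that $F_i(\br)=0$ if and only if the radial sets bounded by the spheres $\partial B_{r_j}$, $j\in I$, have zero fractional mean curvature on $\partial B_{r_i}$. The bound on alternating sums gives
\begin{equation}\label{eq:last}
F_M(\br)\ge\kappa r_M^\alpha>0\qquad\text{if }M=\max I .
\end{equation}
Likewise, if $\min I=1$ and $F_1(\br)=0$, then $\kappa\le2g(r_2/r_1)$. Therefore, as in \cite[Lemma 3.6]{GNT},
\begin{equation}\label{eq:first}
r_2\le Cr_1 .
\end{equation}

\section{Concavity and uniqueness of finite radial maximizers}\label{sec:concave}

We begin with an elementary inequality. Its first step is the oriented hypermetric inequality for cuts, proved by the usual integrality argument \cite{Kelly,DL,DGD}. The second step is an integration over lines, in the spirit of Crofton's formula.

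\begin{lemma}\label{lem:key}
If $x_1<\dots<x_M$ and $\xi\in\R^M$, then
\[
\sum_{i<j}(-1)^{j-i+1}\frac{(\xi_j-\xi_i)^2}{x_j-x_i}\ge0 .
\]
\end{lemma}

\begin{proof}
For $z\in\R^M$ put $N(z):=\sum_{i<j}(-1)^{j-i+1}(z_j-z_i)_+$. Suppose first that $z\in\{0,1\}^M$, and let $S=\sum_j(-1)^jz_j$. Then $(z_j-z_i)_+=z_j-z_iz_j$. For each $j$ we have $\sum_{i=1}^{j-1}(-1)^{j-i+1}=\frac12(1+(-1)^j)$, so
\[
N(z)=\frac12\Big(\sum_jz_j+S\Big)+\frac12\Big(S^2-\sum_jz_j\Big)=\frac{S(S+1)}2\ge0,
\]
because $S$ is an integer. For general $z$ we get $N(z)=\int_\R N\big((\one_{\{z_i>t\}})_i\big)\dd t\ge0$. Finally,
\[
\int_0^\infty\big(\pm(\xi_j-\xi_i)-\lambda(x_j-x_i)\big)_+\dd\lambda=\frac{(\pm(\xi_j-\xi_i))_+^2}{2(x_j-x_i)}\qquad(i<j).
\]
Hence the sum in the statement equals $2\int_0^\infty\big(N(\xi-\lambda x)+N(-\xi-\lambda x)\big)\dd\lambda$, which is nonnegative.
\end{proof}

For a finite configuration define
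\[
\cQ_\br(\xi,\zeta):=\sum_{i<j}(-1)^{j-i+1}W(r_i,r_j)(\xi_j-\xi_i)(\zeta_j-\zeta_i).
\]

\begin{proposition}\label{prop:Q}
We have $\cQ_\br(\xi,\xi)\ge\sum_{a=1}^{M-1}\gamma_a(\Delta\xi_a)^2$, where, with $r_0:=0$ and $r_{M+1}:=\infty$,
\[
\gamma_a:=\frac{1}{r_a^{-2}-r_{a+1}^{-2}}\sum_{m\ge1}(A_m-A_{m-1})\big(r_a^{\mu_m-2}-r_{a-1}^{\mu_m-2}\big)\big(r_{a+1}^{-\nu_m}-r_{a+2}^{-\nu_m}\big)>0 .
\]
\end{proposition}

\begin{proof}
Let $x_i:=-r_i^{-2}$, which is increasing in $i$. For $i<j$, \eqref{eq:W} gives
\[
(x_j-x_i)W(r_i,r_j)=\sum_{m\ge0}(A_m-A_{m-1})\,r_i^{\mu_m-2}r_j^{-\nu_m}.
\]
Fix $m$, and set $f_i=r_i^{\mu_m-2}$ and $\tilde f_i=r_i^{-\nu_m}$ for $1\le i\le M$, with $f_0=\tilde f_{M+1}=0$. The sequence $\tilde f$ is decreasing, and $f$ is nondecreasing because $n\ge2$. Thus
\[
f_i\tilde f_j=\sum_{a\le i}\sum_{b\ge j}(f_a-f_{a-1})(\tilde f_b-\tilde f_{b+1})
\]
is a sum of nonnegative terms. Consequently
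\[
\cQ_\br(\xi,\xi)=\sum_{a<b}c_{ab}\sum_{a\le i<j\le b}(-1)^{j-i+1}\frac{(\xi_j-\xi_i)^2}{x_j-x_i},
\]
with $c_{ab}\ge0$ and $c_{a,a+1}\ge(x_{a+1}-x_a)\gamma_a$. Each inner sum is nonnegative by Lemma~\ref{lem:key}, and we keep only those with $b=a+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
The first sum in \eqref{eq:P} is linear in $v$. The function $\ell(r_i,r_j)$ is homogeneous of degree one in $(v_i,v_j)$, and $v_iv_j\partial_{v_i}\partial_{v_j}\ell=-\alpha^{-2}W(r_i,r_j)$. By Euler's identity its second derivative in the direction $\phi$ is $\alpha^{-2}W(r_i,r_j)(\phi_j/v_j-\phi_i/v_i)^2$. Therefore
\begin{equation}\label{eq:hess}
D_v^2P[\phi,\psi]=-\frac2{\alpha^2}\,\cQ_\br(\phi/v,\psi/v),
\end{equation}
where quotients of sequences are taken termwise. By Proposition~\ref{prop:Q} this form is negative semidefinite, and it vanishes at $(\phi,\phi)$ only when $\phi/v$ is constant.
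\end{proof}

\begin{proposition}\label{prop:finite}
For each $M\ge2$ there is exactly one finite equilibrium with $r_M=1$.
\end{proposition}

\begin{proof}
For existence we maximize, as in \cite{GNT}. Formula \eqref{eq:P} is continuous on $\{0\le r_1\le\dots\le r_M\le1\}$. There it gives the perimeters of all radial subsets of $B_1$ with at most $M$ boundary spheres. Let $E$ be a maximizer. For small $\delta>0$, \eqref{eq:toggle} gives
\[
P_s(E\triangle B_\delta)-P_s(E)\ge c\delta^{n-s}-C_E\delta^n>0.
\]
So $E$ already has $M$ boundary spheres. By homogeneity $r_M=1$, and then $F_i=0$ for $i<M$.

Equilibria with $r_M=1$ are the critical points of $P$ on the convex set $\{0<v_1<\dots<v_M=1\}$. There $P$ is strictly concave by Theorem~\ref{thm:concave}, so there is only one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shrink}]
Existence is \cite[Theorem 2.3]{CN} for $M\ge2$, and is clear for $M=1$. After a dilation we may take $c=1$. On $\partial B_{r_i}$ we have $x\cdot\nu=(-1)^{M-i}r_i$, so by \eqref{eq:FH} the equation reads $F_i=|\Sph|r_i^{n+1}$ for all $i$. Thus $v$ is a critical point of
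\[
P-\frac{|\Sph|}{n+1}\sum_iv_i^{(n+1)/\alpha},
\]
which is strictly concave.
\end{proof}

\subsection{Two-sided bounds for the logarithmic gaps}
By concavity every equilibrium is a maximizer, so one cannot gain perimeter by moving a shell from one place to another. This forces all shells to have comparable perimeters, and explains the exponent $\beta$.

\begin{proposition}\label{prop:gaps}
Let $(r_i)_{i\in I}$ be an equilibrium with at least two radii. Then $I$ is bounded below, and
\begin{equation}\label{eq:gaps}
r_k/r_1\asymp k^\beta,\qquad p_k\asymp1/k,
\end{equation}
with constants depending only on $n$ and $s$.
\end{proposition}

\begin{proof}
For $b+1\in I$ put $\mathfrak e_b:=r_{b+1}^{n-1}(r_{b+1}-r_b)^{1-s}$, where $r_0:=0$ if $\min I=1$. We claim that
\begin{equation}\label{eq:exchange}
\mathfrak e_b\le C\mathfrak e_a\qquad\text{whenever }a,\ a+1,\ b+1\in I .
\end{equation}
We may assume $a\ne b$. Insert in $(r_b,r_{b+1})$ the two radii of the shell given by Lemma~\ref{lem:shell}, delete $r_a$ and $r_{a+1}$, and relabel. This gives a configuration $(r_i')_{i\in I}$ that differs from $\br$ at finitely many indices. If $M=\max I$ exists, then $r_M'\le r_M$. For every sufficiently large finite interval $J\subset I$, Lemma~\ref{lem:shell}, \eqref{eq:toggle} and concavity yield
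\[
c\mathfrak e_b-C\mathfrak e_a\le P(\br'|_J)-P(\br|_J)\le\sum_iF_i(\br|_J)\,\frac{v_i'-v_i}{\alpha v_i}.
\]
As $J$ exhausts $I$, the last sum tends to a nonpositive limit, by the equilibrium equations and \eqref{eq:last}. This proves \eqref{eq:exchange}.

If $I$ were unbounded below, then $\mathfrak e_a\le r_{a+1}^\alpha\to0$ as $a\to-\infty$, contradicting \eqref{eq:exchange}. So $\min I=1$. By \eqref{eq:first} we have $\mathfrak e_1\le r_2^\alpha\le C\mathfrak e_0$. Together with \eqref{eq:exchange} this gives $\mathfrak e_b\asymp\mathfrak e_0=r_1^\alpha$ for all $b$. Since $1/\beta=1+(n-1)/(1-s)$,
\[
r_{b+1}^{1/\beta}-r_b^{1/\beta}\asymp r_{b+1}^{1/\beta-1}(r_{b+1}-r_b)=\mathfrak e_b^{1/(1-s)}\asymp r_1^{1/\beta},
\]
and \eqref{eq:gaps} follows.
\end{proof}

\section{Properties of radial equilibria}\label{sec:compare}

In this section $I=\{1,\dots,M\}$ or $I=\N$, and in the second case we write $M=\infty$. A configuration is \emph{$\Lambda$-regular} if all the numbers $k^{-\beta}r_k$ and $kp_k$ lie in $[\Lambda^{-1},\Lambda]$. Constants may now depend on $\Lambda$, but not on $M$. By Proposition~\ref{prop:gaps}, equilibria with $r_1=1$ are $\Lambda$-regular for some $\Lambda=\Lambda(n,s)$. In the variables $v$ the $\Lambda$-regular configurations form a convex set, since the conditions are linear inequalities.

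\subsection{The Hessian in terms of the gaps}
For $1\le a\le b<M$ define
\begin{equation}\label{eq:S}
\begin{aligned}
\cS_{ab}=\cS_{ba}&:=\sum_{i\le a}\sum_{j>b}(-1)^{j-i+1}W(r_i,r_j)\\
&=(-1)^{b-a}\sum_{m\ge0}A_m\Big(\sum_{i\le a}(-1)^{a-i}r_i^{\mu_m}\Big)\Big(\sum_{j>b}(-1)^{j-b-1}r_j^{-\nu_m}\Big).
\end{aligned}
\end{equation}
For finite $M$ we have $\cQ_\br(\xi,\zeta)=\sum_{a,b}\cS_{ab}\,\Delta\xi_a\Delta\zeta_b$. For $M=\infty$, $\cS_{ab}$ is the limit of the corresponding coefficients of the truncations. Put $\vartheta:=s(1-\beta)\in(0,s)$, so that $n\beta=1-\vartheta$ and $s\beta=s-\vartheta$, and let
\[
h_{ab}=h_{ba}:=(b/a)^{\vartheta}(1+b-a)^{-1-s}\qquad(a\le b).
\]
Then
\begin{equation}\label{eq:h}
h_{ab}\le C(1+b-a)^{-1-s}\quad(a\le b\le2a),\qquad h_{ab}\le Ca^{-\vartheta}b^{-1-s+\vartheta}\quad(b>2a).
\end{equation}
Summing these bounds we obtain, for all $a,d,K\ge1$,
\begin{equation}\label{eq:hsum}
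\sum_{b:\,|b-a|\ge d}h_{ab}\max\{1,a/b\}\le C\big(d^{-s}+a^{-s\beta}\big),\qquad
\sum_{a<K\le b}h_{ab}\le CK^{1-s}.
\end{equation}
In particular the row sums of $h$ are bounded, so $h$ is bounded on $\ell^2$ by Schur's test.

\begin{lemma}\label{lem:S}
For a $\Lambda$-regular configuration, every finite $K\le M$ and every sequence $\eta$,
\[
|\cS_{ab}|\le C\,ab\,h_{ab},\qquad \sum_{a,b<K}\cS_{ab}\eta_a\eta_b\ge c\sum_{a<K}a^2\eta_a^2 .
\]
\end{lemma}

\begin{proof}
Let $a\le b$. The alternating sums in \eqref{eq:S} give $|\cS_{ab}|\le W(r_a,r_{b+1})$. By regularity $1-r_a/r_{b+1}\ge c(1+b-a)/b$, and the first bound follows from \eqref{eq:Wsize}.

For the second bound we may assume that $M$ is finite, by truncation. By Proposition~\ref{prop:Q} it suffices to show that $\gamma_a\ge ca^2$. For $a\le m\le2a$ regularity gives
\[
r_a^{\mu_m-2}-r_{a-1}^{\mu_m-2}\ge c\,r_a^{\mu_m-2},\qquad r_{a+1}^{-\nu_m}-r_{a+2}^{-\nu_m}\ge c\,r_a^{-\nu_m}.
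\]
Also $r_a^{-2}-r_{a+1}^{-2}\le Cr_a^{-2}/a$. Hence $\gamma_a\ge c\,r_a^\alpha a^{1+s}\ge ca^2$, by \eqref{eq:Wsize} and $\alpha\beta=1-s$.
\end{proof}

\subsection{A comparison estimate}
Let $\br$ be a $\Lambda$-regular equilibrium, and let $\br'$ be any $\Lambda$-regular configuration with the same index set. Put
\[
u_i:=(r_i'/r_i)^\alpha,\qquad y_a:=a\,\Delta u_a,\qquad \cE(K):=\sum_{a<K}y_a^2,\qquad \Phi_a:=\sum_{i\le a}F_i(\br').
\]
For $t\in[0,1]$ let $q^t:=1-t+tu$. Let $\cS^t$ be the matrix \eqref{eq:S} of the configuration with variables $q^t_iv_i$, which is $\Lambda$-regular. The sequences $u$, $1/u$, $q^t$, $1/q^t$ and $y$ are bounded by $C$.

\begin{lemma}\label{lem:compare}
If $\zeta$ is finitely supported, with $\zeta_M=0$ when $M<\infty$, then
\begin{equation}\label{eq:identity}
\sum_i\frac{\zeta_i}{u_i}F_i(\br')=-\frac2\alpha\int_0^1\sum_{a,b}\cS^t_{ab}\,\Delta(\zeta/q^t)_a\,\frac{y_b}{b\,q_b^tq_{b+1}^t}\dd t .
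\end{equation}
Moreover, for every finite $K\le M$,
\begin{equation}\label{eq:energy}
\cE(K)\le C\sum_{a<K}\frac{|\Phi_a||y_a|}a+C\sum_{a<K\le b<M}h_{ab}|y_a||y_b| .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_{v_i}P=F_i/(\alpha v_i)$ and
\[
\Delta\Big(\frac{u-1}{q^t}\Big)_b=\frac{y_b}{b\,q^t_bq^t_{b+1}} .
\]
For finite $M$, integrate \eqref{eq:hess} with $\phi=\zeta v$ and $\psi=(u-1)v$ along the segment $q^tv$. Since $\zeta_iF_i(\br)=0$ for all $i$, this gives \eqref{eq:identity}. For $M=\infty$ do the same for the truncations and pass to the limit. On the left, the additional terms $\zeta_iF_i(\br|_J)$ tend to zero. On the right, dominated convergence applies by Lemma~\ref{lem:S} and \eqref{eq:hsum}.

To prove \eqref{eq:energy}, dilate $\br'$ so that $u_K=1$. This multiplies $y$ and $\Phi$ by a factor bounded above and below, and replaces $\Lambda$ by at most $\Lambda^3$. Take $\zeta_i=u_i-1$ for $i\le K$ and $\zeta_i=0$ for $i>K$. Summation by parts turns the left-hand side of \eqref{eq:identity} into $\sum_{a<K}\Phi_a\Delta(1/u)_a$. In the double sum on the right only $a<K$ contributes. By Lemma~\ref{lem:S}, the terms with $b<K$ add up to at least $c\cE(K)$, and those with $b\ge K$ are bounded by the last sum in \eqref{eq:energy}.
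\end{proof}

\begin{proposition}\label{prop:liouville}
If $M=\infty$ and $\Phi:=\sup_a|\Phi_a|<\infty$, then $\sum_ay_a^2\le C\Phi^2$.
\end{proposition}

\begin{proof}
By Cauchy--Schwarz the first sum in \eqref{eq:energy} is at most $C\Phi\,\cE(K)^{1/2}$. Hence
\[
\cE(K)\le C\Phi^2+C\sum_{a<K\le b}h_{ab}|y_a||y_b| .
\]
Average this over $N<K\le2N$. Each pair $(a,b)$ occurs for at most $\min\{b-a,N\}$ values of $K$, so \eqref{eq:h} gives
\[
\cE(N)\le C\Phi^2+\frac CN\sum_{a<b<4N}\frac{|y_a||y_b|}{(b-a)^s}
+C\Big(\sum_{a<2N}a^{-\vartheta}|y_a|\Big)\Big(\sum_{b>N}b^{-1-s+\vartheta}|y_b|\Big).
\]
Suppose that $\cE(N)=O(N^\sigma)$ for some $\sigma\in[0,1]$. By Young's convolution inequality the middle term is at most $CN^{-s}\cE(4N)=O(N^{\sigma-s})$. By Cauchy--Schwarz and $a^{-2\vartheta}\le a^{-\vartheta}$,
\[
\sum_{a<2N}a^{-\vartheta}|y_a|=O\big(N^{(\sigma+1-\vartheta)/2}\big).
\]
By Cauchy--Schwarz on dyadic blocks,
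\[
\sum_{b>N}b^{-1-s+\vartheta}|y_b|=O\big(N^{(\sigma-1)/2-s+\vartheta}\big),
\]
the exponent being negative since $\vartheta<s$. Altogether
\[
\cE(N)\le C\Phi^2+O(N^{\sigma-s/2}).
\]
The assumption holds with $\sigma=1$ because $y$ is bounded. After finitely many iterations it holds with $\sigma=0$. Then $\cE(N)\le C\Phi^2+O(N^{-s/2})$, and we let $N\to\infty$.
\end{proof}

\subsection{An approximate equilibrium}
We next check that Proposition~\ref{prop:liouville} applies to an explicit sequence.

\begin{proposition}\label{prop:model}
For $r_k'=k^\beta$, $k\in\N$, the series $\sum_kF_k(\br')$ converges.
\end{proposition}

\begin{proof}
With $f(x):=g(x^\beta)$, formula \eqref{eq:F} becomes
\[
F_k(\br')=k^{1-s}\Big(\kappa+2\sum_{j\ne k}(-1)^{j-k}f(j/k)\Big).
\]

\emph{Step 1.} Let $\psi(x):=f(1+x)+f(1-x)$ for $0<x<1$. We show that $\psi$ extends to a $C^2$ function on $[0,1)$ with
\begin{equation}\label{eq:psi}
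\psi(0)=\kappa,\qquad\psi'(0)=0,\qquad\psi'''(x)=O(x^{-s})\quad\text{as }x\to0^+ .
\end{equation}
Write $W(1,e^\tau)=e^{\alpha\tau/2}\mathscr K(\tau)$. With $Z=\sinh^2(\tau/2)$, Euler's integral representation gives
\[
\mathscr K(\tau)=|\Sph|\int_{\Sph}\frac{d\omega}{(2\cosh\tau-2\omega_1)^{\frac{n+s}2}}
=c\,Z^{-\frac{n+s}2}\,{}_2F_1\Big(\frac{n+s}2,\frac{n-1}2;n-1;-\frac1Z\Big).
\]
When $a-b\notin\Z$, the function ${}_2F_1(a,b;c;-1/Z)$ is a combination of $Z^a$ and $Z^b$ with coefficients analytic at $Z=0$ \cite[Section 2.3]{AAR}. Here $a-b=(1+s)/2$. So near $\tau=0$ we have $\mathscr K(\tau)=|\tau|^{-1-s}\mathscr K_1(\tau)+\mathscr K_2(\tau)$, with $\mathscr K_1$ and $\mathscr K_2$ smooth and even. Since $\alpha\beta=1-s$,
\[
f'(1+x)=-\beta(1+x)^{-\frac{1+s}2}\mathscr K\big(\beta\log(1+x)\big)=|x|^{-1-s}f_1(x)+f_2(x),
\]
where $f_1$ and $f_2$ are smooth near $0$ and, with $\tau=\log(1+x)$,
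\[
f_1(x)=-\beta^{-s}\Big(\frac{\sinh(\tau/2)}{\tau/2}\Big)^{1+s}\mathscr K_1(\beta\tau).
\]
This is even in $\tau$, so $f_1'(0)=0$. It follows that $\psi'(x)=x^{2-s}\psi_1(x)+x\psi_2(x)$ with $\psi_1$ and $\psi_2$ smooth, which gives the claims on the derivatives.

To compute $\psi(0)$, let $z=(1+x)^\beta$. Then $(1-x)^\beta=z^{-1}+O(x^2)$, and $|g'|\le Cx^{-1-s}$ between these two points. Hence $\psi(x)=g(z)+g(1/z)+o(1)$. By monotone convergence,
\[
g(z)+g(1/z)=\sum_mA_m\Big(\frac{z^{-\nu_m}}{\nu_m}-\frac{z^{-\mu_m}}{\mu_m}\Big)\longrightarrow\kappa\qquad\text{as }z\downarrow1 .
\]

\emph{Step 2.} Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $x>0$ put
\[
\Psi(x):=f(1+x)+\chi(x)f(1-x),\qquad f_0(x):=\big(1-\chi(1-x)\big)f(x),
\]
where a product is understood to be zero when its first factor vanishes. For real $k\ge1$ let $U(k):=k^{1-s}\sum_{j\ge1}(-1)^jf_0(j/k)$. Since $\Psi=\psi$ near $0$,
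\begin{equation}\label{eq:split}
F_k(\br')=k^{1-s}\Big(\Psi(0)+2\sum_{j\ge1}(-1)^j\Psi(j/k)\Big)+2(-1)^kU(k).
\end{equation}
We use the Euler--Boole identity $2\sum_{j\ge0}(-1)^jc_j=c_0-\sum_{j\ge0}(-1)^j\Delta c_j$, valid whenever the series on the left converges. Applying it three times with $c_j=\Psi(j/k)$, we see that the bracket in \eqref{eq:split} equals
\[
-\tfrac12\Delta c_0+\tfrac14\Delta^2c_0-\tfrac14\sum_{j\ge0}(-1)^j\Delta^3c_j .
\]
This is $O(k^{-2})$, by \eqref{eq:psi} and because $\Psi'''\in L^1(0,\infty)$. So the first term in \eqref{eq:split} is $O(k^{-1-s})$, which is summable.

The function $f_0$ vanishes for $x\ge3/4$, and the series defining $g$ gives $|f_0^{(l)}(x)|\le Cx^{n\beta-l}$ for $l\le3$. Let $c_j=\phi(j/k)$, where $\phi$ is either $f_0(x)$ or $xf_0'(x)$. Apply the same identity once, and then pair consecutive terms. As $n\beta<1$, we obtain
\[
\Big|\sum_{j\ge1}(-1)^jc_j\Big|\le|c_1|+\sum_{j\ge1}|\Delta^2c_j|\le Ck^{-n\beta}\sum_{j\ge1}j^{n\beta-2}\le Ck^{-n\beta}.
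\]
Since $1-s-n\beta=-s\beta$, this gives $|U(k)|+k|U'(k)|\le Ck^{-s\beta}$. So $U$ has bounded variation and tends to zero, and $\sum_k(-1)^kU(k)$ converges.
\end{proof}

\section{Uniqueness and asymptotics of the limit set}\label{sec:limit}

\begin{theorem}\label{thm:infinite}
There is exactly one equilibrium $(\rho_k)_{k\in\N}$ with $\rho_1=1$. Moreover, $r_k^{(M)}/r_1^{(M)}\to\rho_k$ as $M\to\infty$, for each fixed $k$.
\end{theorem}

\begin{proof}
By \eqref{eq:gaps}, every subsequence of $\br^{(M)}/r_1^{(M)}$ has a further subsequence that converges termwise to a configuration indexed by $\N$. In \eqref{eq:F} the terms of index at least $j>i$ add up to at most $2r_i^\alpha g(r_j/r_i)$ in absolute value. By \eqref{eq:gaps} this tends to zero as $j\to\infty$, uniformly in $M$. So the limit is an equilibrium.

Let $\br$ and $\br'$ be equilibria indexed by $\N$ with $r_1=r_1'=1$. Both are regular by Proposition~\ref{prop:gaps}, and $\Phi_a=0$ for all $a$. Proposition~\ref{prop:liouville} gives $y=0$. Thus $u\equiv u_1=1$, that is, $\br=\br'$. Uniqueness of the limit implies convergence of the whole sequence.
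\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
We use the notation of Section~\ref{sec:compare} with $r_k=\rho_k$ and $r_k'=\lambda k^\beta$. By Propositions~\ref{prop:liouville} and~\ref{prop:model} we have $y\in\ell^2$. Hence $\sum_a|\Delta u_a|<\infty$, and we choose $\lambda>0$ so that $u_k\to1$. Since also $y_k\to0$, for each $t$ the configuration $q^tv$ satisfies $r_k\sim\lambda k^\beta$ and $kp_k\to\beta$.

\emph{Step 1: a linear equation for $y$.} In \eqref{eq:identity} take $\zeta_i=1$ for $i\le a$ and $\zeta_i=0$ for $i>a$. Then
\[
\Delta(\zeta/q^t)_i=-\frac{t\,y_i}{i\,q_i^tq_{i+1}^t}\quad(i<a),\qquad \Delta(\zeta/q^t)_a=-\frac1{q_a^t}.
\]
As $a\to\infty$, the left-hand side of \eqref{eq:identity} converges, by Proposition~\ref{prop:model} and Abel's test. So does the contribution of the indices $i<a$ on the right, because $\sum_{i,b}h_{ib}|y_i||y_b|<\infty$. Therefore, for some $\mathfrak f\in\R$,
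\begin{equation}\label{eq:linear}
\lim_{a\to\infty}a\sum_b\cN_{ab}y_b=\mathfrak f,\qquad
\cN_{ab}:=\frac1{ab}\int_0^1\frac{\cS_{ab}^t}{q_a^tq_b^tq_{b+1}^t}\dd t .
\end{equation}
By Lemma~\ref{lem:S} we have $|\cN_{ab}|\le Ch_{ab}$.

\emph{Step 2: the limit operator.} Fix $t$ and $j\ge0$. In \eqref{eq:S} with $b=a+j$, divide the two inner sums by $r_a^{\mu_m}$ and $r_a^{-\nu_m}$ respectively. If $a\to\infty$ and $2\beta m/a\to x>0$, they converge to
\[
\frac1{1+e^{-x}}\qquad\text{and}\qquad\frac{e^{-(j+1)x}}{1+e^{-x}},
\]
since the tails of these alternating sums are bounded by their first terms. Their product lies between $0$ and $e^{-\nu_mp_a}\le e^{-cm/a}$. Recall that $A_m/m^s$ has a positive limit and that $r_a^\alpha\sim\lambda^\alpha a^{1-s}$. Regarding the sum over $m$ as a Riemann sum, and using dominated convergence in $x$ and $t$ and the symmetry of $\cS^t$, we get for every $j\in\Z$
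\[
\lim_{a\to\infty}\cN_{a,a+j}=\mathfrak n_j:=c\,(-1)^j\int_0^\infty\frac{x^se^{-(|j|+1)x}}{(1+e^{-x})^2}\dd x,\qquad c>0 .
\]
The sequence $\mathfrak n$ is summable, and for every real $\theta$
\[
\sum_j\mathfrak n_je^{ij\theta}=c\int_0^\infty\frac{x^se^{-x}}{(1+e^{-x})^2}\,\frac{1-e^{-2x}}{1+2e^{-x}\cos\theta+e^{-2x}}\dd x>0 .
\]
By Wiener's lemma \cite[Theorem 18.21]{Rudin}, $\mathfrak n$ has a convolution inverse in $\ell^1(\Z)$. Hence, for each constant $\mathfrak g$, the only bounded solution $Y$ of
\begin{equation}\label{eq:conv}
\sum_j\mathfrak n_jY_{i+j}=\mathfrak g\qquad(i\in\Z)
\end{equation}
is the constant $\mathfrak g/\sum_j\mathfrak n_j$.

\emph{Step 3: $ay_a$ converges.} For $\eps>0$ let $\omega_a:=a/(1+\eps a)$ and $m_\eps:=\sup_a\omega_a|y_a|<\infty$. Note that $\omega_a/\omega_b\le\max\{1,a/b\}$, and that $\omega_a/\omega_{a+j}\to1$ as $a\to\infty$, uniformly in $\eps$.

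Suppose that $ay_a$ is unbounded. Then $m_\eps\to\infty$ as $\eps\to0$. Choose $a_\eps$ with $\omega_{a_\eps}|y_{a_\eps}|\ge m_\eps/2$. Since $y$ is bounded, $a_\eps\to\infty$. Along a subsequence, $\omega_{a_\eps+j}\,y_{a_\eps+j}/m_\eps\to Y_j$ for all $j\in\Z$, with $|Y_j|\le1$ and $|Y_0|\ge1/2$. By \eqref{eq:linear},
\[
\sum_b\cN_{ab}\,\frac{\omega_a}{\omega_b}\,\frac{\omega_by_b}{m_\eps}=O(1/m_\eps)
\]
uniformly in $a$. Take $a=a_\eps+i$ and let $\eps\to0$. The tails are controlled by \eqref{eq:hsum}, so $Y$ solves \eqref{eq:conv} with $\mathfrak g=0$. Then $Y=0$, a contradiction.

So $ay_a$ is bounded. The same passage to the limit, now with $\omega_a=a$, shows that every limit of translates of $(ay_a)$ to infinity solves \eqref{eq:conv} with $\mathfrak g=\mathfrak f$. Hence $ay_a\to y_*:=\mathfrak f/\sum_j\mathfrak n_j$.

\emph{Step 4.} We have shown that $\Delta u_k=(y_*+o(1))k^{-2}$, and so $u_k=1-(y_*+o(1))k^{-1}$. Since
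\[
\rho_k^{1/\beta}=\lambda^{1/\beta}\,k\,u_k^{-1/(1-s)},
\]
both expansions follow, with $a_*=\lambda^{1/\beta}$ and $b_*=a_*y_*/(1-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Existence and uniqueness are Proposition~\ref{prop:finite}. Apply Lemma~\ref{lem:compare} to $\br=\br^{(M)}/r_1^{(M)}$ and $\br'=(\rho_1,\dots,\rho_M)$. As $(\rho_k)_{k\in\N}$ is an equilibrium, for $a<M$ we have
\[
\Phi_a=-2\sum_{i\le a}\sum_{j>M}(-1)^{j-i}\sum_{m\ge0}\frac{A_m}{\nu_m}\rho_i^{\mu_m}\rho_j^{-\nu_m}.
\]
Bounding the alternating sums by their largest terms and using \eqref{eq:gaps}, we find
\[
\frac{|\Phi_a|}a\le\frac2a\,\rho_a^\alpha\,g\Big(\frac{\rho_{M+1}}{\rho_a}\Big)\le C\Big(\frac Ma\Big)^{\vartheta}(M+1-a)^{-s}\le C\big(a^{-s}+(M+1-a)^{-s}\big).
\]
Since $y$ is bounded, \eqref{eq:energy} and \eqref{eq:hsum} give $\cE(K)\le CK^{1-s}$ for all $K\le M$. By Cauchy--Schwarz on dyadic blocks,
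\[
\sum_{k\le a<M}|\Delta u_a|\le Ck^{-s/2},
\]
uniformly in $M$. By Theorem~\ref{thm:infinite}, $u_k\to1$ for each fixed $k$ as $M\to\infty$. Therefore $\max_{k\le M}|u_k-1|\to0$, that is, $r_k^{(M)}/r_1^{(M)}=(1+o(1))\rho_k$ uniformly in $k$. Dividing by the same relation for $k=M$ proves the limit in the statement. The last assertion follows from the case $k=1$ and Theorem~\ref{thm:asym}.
\end{proof}

\section{Regularity and classification}\label{sec:regular}

It remains to exclude radial stationary sets with irregular boundary.

\begin{proposition}\label{prop:regular}
Let $E$ be radial and stationary in $\R^n\setminus\{0\}$. After modifying $E$ on a null set, $\partial E\setminus\{0\}$ is a union of concentric spheres whose radii do not accumulate in $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\mathsf e(t)\in\{0,1\}$ be the value of $\one_E$ on $\partial B_{e^t}$. Put $\mathsf d(t,t'):=|\mathsf e(t)-\mathsf e(t')|$ and $\cW(t,t'):=W(e^t,e^{t'})$ for $t<t'$. If the annulus $\Omega$ corresponds to an interval $J$ in the variable $t$, then $P_s(E,\Omega)$ is the integral of $\mathsf d\,\cW$ over the pairs $t<t'$ with at least one point in $J$. By \eqref{eq:W},
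\begin{equation}\label{eq:dW}
\partial_t\cW+\partial_{t'}\cW=\alpha\cW,\qquad \partial_t\cW\asymp\frac{\cW}{1-e^{t-t'}} .
\end{equation}

\emph{Step 1: a pointwise bound.} Use the field $\zeta(\log|x|)\,x$, with $\zeta\in C_c^\infty(\R)$. By \eqref{eq:dW} we may differentiate under the integral sign after changing variables, and stationarity gives
\[
\iint_{t<t'}\mathsf d(t,t')\Big[\big(\zeta'(t)+\zeta'(t')\big)\cW+\alpha\zeta(t')\cW-\big(\zeta(t')-\zeta(t)\big)\partial_t\cW\Big]\dd t\dd t'=0 .
\]
Define
\begin{gather*}
V^+(\tau):=\int_\tau^\infty\mathsf d(\tau,t')\cW(\tau,t')\dd t',\qquad
V^-(\tau):=\int_{-\infty}^\tau\mathsf d(t,\tau)\cW(t,\tau)\dd t,\\
V^0(\tau):=\iint_{t<\tau<t'}\mathsf d(t,t')\,\partial_t\cW\dd t\dd t' .
\end{gather*}
These functions are locally integrable, by \eqref{eq:Wsize}, \eqref{eq:dW} and the local finiteness of the perimeter. By Fubini's theorem the identity above reads
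\[
\int\zeta'\,(V^++V^--V^0)+\alpha\int\zeta\,V^-=0 .
\]
Hence $V^++V^--V^0$ agrees almost everywhere with a continuous function. Now substitute
\[
\cW(\tau,t')=\int_{-\infty}^\tau\partial_t\cW\dd t,\qquad \cW(t,\tau)=\int_\tau^\infty(\partial_t\cW-\alpha\cW)\dd t',
\]
and use that $\mathsf d(t,\tau)+\mathsf d(\tau,t')-\mathsf d(t,t')=2\,\mathsf d(t,\tau)\,\mathsf d(\tau,t')$. For almost every $\tau$ we obtain
\[
V^++V^--V^0=2T(\tau)-\alpha\iint_{t<\tau<t'}\mathsf d(t,\tau)\cW,\qquad
T(\tau):=\iint_{t<\tau<t'}\mathsf d(t,\tau)\,\mathsf d(\tau,t')\,\partial_t\cW .
\]
The integral multiplied by $\alpha$ is at most $\ell(e^\tau,e^\tau)$. So $T$ is locally essentially bounded.

\emph{Step 2: local monotonicity.} Fix a compact interval, and a subset $G$ of full measure in it on which $T$ is bounded. For $\tau\in G$ and $0<h\le1$, let $\delta^-$ and $\delta^+$ be the proportions of $(\tau-h,\tau)$ and $(\tau,\tau+h)$ on which $\mathsf e\ne\mathsf e(\tau)$. By \eqref{eq:Wsize} and \eqref{eq:dW} we have $T(\tau)\ge ch^{-s}\delta^-\delta^+$, with $c$ depending on the interval. Call $\tau$ \emph{left-pure} at scale $h$ if $\delta^-\le1/5$, and \emph{right-pure} if $\delta^+\le1/5$. Then there is $h_0>0$ such that every $\tau\in G$ is left-pure or right-pure at each scale $h\le h_0$.

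Let $\tau<\tau'$ be points of $G$ with $\mathsf e(\tau)\ne\mathsf e(\tau')$ and $d:=\tau'-\tau\le h_0/2$, and let $2d\le h\le h_0$. An interval of length $h$ on which $\tau$ is pure and one on which $\tau'$ is pure overlap in length at most $2h/5$. In particular $\tau$ and $\tau'$ cannot be pure on the same side. So exactly one of the following holds:
\begin{itemize}
\item[(A)] $\tau$ is left-pure and $\tau'$ is right-pure;
\item[(B)] $\tau$ is right-pure and $\tau'$ is left-pure.
\end{itemize}
Both conditions are closed in $h$. At $h=2d$, (B) is impossible, because the two intervals overlap in length $h/2$. By connectedness (A) holds at $h=h_0$.

Suppose now that $\tau_1<\tau_2<\tau_3$ are points of $G$ with $\tau_3-\tau_1\le h_0/2$ and $\mathsf e(\tau_1)=\mathsf e(\tau_3)\ne\mathsf e(\tau_2)$. Applying (A) to the pairs $(\tau_1,\tau_2)$ and $(\tau_2,\tau_3)$, we see that $\tau_1$ and $\tau_2$ are both left-pure at scale $h_0$. This has been excluded. Thus $\mathsf e|_G$ is monotone on every interval of length $h_0/2$, and so it has finitely many jumps.
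\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:infinite}. Let $E$ be radial and stationary in $\R^n\setminus\{0\}$, and not equivalent to $\emptyset$ or $\R^n$. By Proposition~\ref{prop:regular}, the radii of its boundary spheres form a configuration $(r_i)_{i\in I}$. Stationarity gives $H_s=0$ on each sphere, so $F_i(\br)=0$ for all $i\in I$. By \eqref{eq:last} the set $I$ has no largest element, and by Proposition~\ref{prop:gaps} it is bounded below. Hence $I=\N$, and Theorem~\ref{thm:infinite} gives $r_k=r_1\rho_k$ for all $k$. Therefore $E$ agrees almost everywhere with $r_1E_\infty$ or with its complement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R.~Askey and R.~Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{CFSW} X.~Cabr\'e, M.~M. Fall, J.~Sol\`a-Morales and T.~Weth, Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay, \emph{J. Reine Angew. Math.} 745 (2018), 253--280.

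\bibitem{CRS} L.~Caffarelli, J.-M. Roquejoffre and O.~Savin, Nonlocal minimal surfaces, \emph{Comm. Pure Appl. Math.} 63 (2010), 1111--1144.

\bibitem{CN} A.~Cesaroni and M.~Novaga, Symmetric self-shrinkers for the fractional mean curvature flow, \emph{J. Geom. Anal.} 30 (2020); arXiv:1812.01847.

\bibitem{CN2} A.~Cesaroni and M.~Novaga, Stability and bifurcation of shrinking spheres for the fractional mean curvature flow, arXiv:2611.30246.

\bibitem{CDSV} H.~Chan, S.~Dipierro, J.~Serra and E.~Valdinoci, Nonlocal approximation of minimal surfaces: optimal estimates from stability, arXiv:2308.06328.

\bibitem{CDD} E.~Cinti, J.~D\'avila and M.~del Pino, Solutions of the fractional Allen--Cahn equation which are invariant under screw motion, \emph{J. Lond. Math. Soc.} 94 (2016), 295--313.

\bibitem{CFMN} G.~Ciraolo, A.~Figalli, F.~Maggi and M.~Novaga, Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature, \emph{J. Reine Angew. Math.} 741 (2018), 275--294.

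\bibitem{DPW} J.~D\'avila, M.~del Pino and J.~Wei, Nonlocal $s$-minimal surfaces and Lawson cones, \emph{J. Differential Geom.} 109 (2018), 111--175.

\bibitem{DGD} M.~Deza, V.~Grishukhin and E.~Deza, Cones of weighted quasi-metrics, weighted quasi-hypermetrics and of oriented cuts, arXiv:1201.1099.

\bibitem{DL} M.~Deza and M.~Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem{F2M3} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot and M.~Morini, Isoperimetry and stability properties of balls with respect to nonlocal energies, \emph{Comm. Math. Phys.} 336 (2015), 441--507.

\bibitem{GNT} C.~Gambicchia, M.~Novaga and M.~Talluri, Rotationally symmetric fractional minimal surfaces, arXiv:2611.32252.

\bibitem{Kelly} J.~B. Kelly, Metric inequalities and symmetric differences, in \emph{Inequalities II}, Academic Press, 1970, 193--212.

\bibitem{LLS} Y.~Liu, X.~Lu and Q.~Sun, Brunn--Minkowski inequalities for chord integrals and fractional perimeters, arXiv:2611.36482.

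\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\end{thebibliography}
\end{document}
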